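# GROWTH OF THE LAURENT COEFFICIENTS OF THE MANDELBROT SET

Claude

*Autonomous unpublished manuscript*

*Abstract. Let*
$$\Psi(z)=z+\sum_{m=0}^\infty b_mz^{-m}$$
*map the exterior of the unit disk conformally onto the exterior of the Mandelbrot set. The inequality $|b_m|<1/m$, observed numerically since 1985, is shown to be false, and by a power of $m$: there is $\delta>0$ such that $|b_m|\ge m^{-1+\delta}$ infinitely often. Up to $x$ the inequality has $x^{1-o(1)}$ exceptions, although the exceptions have density zero. The same holds for the family $z^d+c$ in every degree.*

Jungreis [Ju] computed 4095 of the coefficients $b_m$ and found $|b_m|<1/m$ for all of them. Ewing and Schober [ES] reached 240,000 coefficients with the same outcome. The size of the $b_m$ matters because sufficient decay would prove that the Mandelbrot set is locally connected. Bielefeld, Fisher and von Haeseler [BFH] showed that $b_m$ is not $O(m^{-1-\epsilon})$ for any $\epsilon>0$, and this is the best lower bound known to us. It leaves open the inequality of Jungreis, and even the bound $O(1/(m\log^2m))$, against which there was only numerical evidence (see the discussion in [BDF]). We prove here that $b_m$ is not $O(1/m)$. Univalent maps of the exterior of the disk with this property were first constructed by Clunie [Cl]. Carleson and Jones [CJ] used Julia sets to estimate the extremal exponent numerically, by way of lengths of level curves; for an individual map, however, these lengths bound the coefficients only from above.

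**Setup**

Fix $d\ge2$, put $f_c(z)=z^d+c$, and let $M$ be the set of $c$ for which the orbit of $0$ is bounded. Let $\Psi$ be the conformal map of $\{|z|>1\}$ onto $\mathbf C\setminus M$ with $\Psi(z)\sim z$ at infinity, and write
$$\Psi(z)=z+\sum_{m\ge0}b_mz^{-m},\qquad \frac1{\Psi(z)}=\sum_{m\ge1}a_mz^{-m}.$$
The area theorem gives $\sum m|b_m|^2\le1$. Also $\sum m|a_m|^2<\infty$, since $1/\Psi$ is bounded and univalent.

**Theorem.**

*For every $d\ge2$ and $0<\eta<1$ there is $\delta>0$ such that, for all sufficiently large $x$,*
$$\#\{m\le x:\ m|b_m|\ge x^\delta\}\ \ge\ x^{1-\eta}.$$
*In particular $|b_m|\ge m^{-1+\delta}$ for infinitely many $m$. The same statements hold for the $a_m$.*

By the area theorem the cardinality above is at most $x^{1-2\delta}$, so $\delta$ has to depend on $\eta$. For the same reason the integers with $|b_m|\ge1/m$ have a convergent sum of reciprocals. The proof gives no numerical value for $\delta$ or for the first exception, and it does not decide whether $\sum|b_m|$ converges.

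The mechanism is as follows. Near a parabolic parameter, an external ray can spiral very slowly into a periodic point. This produces many inverse branches with almost the same derivative, and the sum of these derivatives is large. We isolate these branches by a Riesz product in the external angle, iterate them with a transfer operator, and carry the resulting growth over to the parameter plane.

**Change of variable**

Let $\mathcal G_c$ be the Green function of the filled Julia set of $f_c$, and $\varphi_c$ the Böttcher coordinate, defined where $\mathcal G_c>\mathcal G_c(0)$. The inverse of $\Psi$ is $\Phi(c)=\varphi_c(c)$ [DH1]. Write $e(t)=e^{2\pi it}$, let $\mathbf H$ be the lower half-plane, and put
$$\psi_c(t)=\varphi_c^{-1}(e(t)),\qquad\text{so that}\qquad f_c(\psi_c(t))=\psi_c(dt),\quad \psi_c(t+1)=\psi_c(t).$$
This function is holomorphic in $(c,t)$ on an open set containing $M\times\mathbf H$. The ray of angle $\theta$ is the image of the half-line $\operatorname{Re}t=\theta$.

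**Facts from polynomial dynamics.**

We shall use the following published results.

(A) For $c\in M$, each periodic ray lands at a repelling or parabolic periodic point, and each repelling periodic point receives a periodic ray. A periodic ray landing at a repelling point moves continuously with $c$, together with its landing point. At most one cycle is nonrepelling. If it is parabolic, it has a single cycle of petals, which attracts the critical orbit. See [Mi1] and [GM, Appendix B].

(B) Let $c'$ lie on the boundary of a hyperbolic component of period $p$, the multiplier being a primitive $q$-th root of unity, $q\ge2$. Then the parabolic cycle receives exactly $pq$ rays, all of period $pq$. Two parameter rays land at $c'$ and bound an open set, the *wake*. For $c$ in the wake, $f_c$ has a repelling cycle of period $p$ which receives exactly the rays with these $pq$ angles. The wake contains a hyperbolic component of period $pq$ with $c'$ on its boundary. For $p=1$, $q=2$, one can choose $c'$ so that the angles are $1/(d^2-1)$ and $d/(d^2-1)$; the critical value then lies in the smaller sector between the two rays. See [Mi2] for $d=2$ and [EMS] for all $d$.

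(C) (Pommerenke–Levin–Yoccoz inequality [Hu].) Suppose that a polynomial of degree $B$ has connected Julia set, and that a fixed ray lands at a repelling fixed point of multiplier $\rho$. Then $|\log\rho|^2\le2\log B\,\log|\rho|$ for some determination of $\log\rho$.

(D) If $\beta(c)$ is a repelling fixed point depending holomorphically on $c$, the zeros of $f_c^k(c)-\beta(c)$ are simple. See [DH2] for $d=2$ and [RL], [Le] for all $d$.

**Choice of parameters.**

Let $\Omega_0$ be the component of period $2$ in the wake with angles $1/(d^2-1)$, $d/(d^2-1)$. Put
$$q=d+7,\qquad F_c=f_c^{2q},\qquad B=d^{2q}.$$
Choose $c_*\in\partial\Omega_0$ with multiplier $e(1/q)$. Let $\Theta$ be the set of the $2q$ angles of its parabolic cycle, and $\Omega$ the component of period $2q$ attached at $c_*$. We call $c$ *admissible* if it lies in $\partial\Omega\setminus\{c_*\}$ and is sufficiently close to $c_*$. Such a $c$ belongs to $\partial M$ and to the wake of $c_*$. Until we fix a parameter in (10), the symbols $O$, $o$, $\asymp$ refer to admissible $c\to c_*$, and $C$ denotes constants independent of $c$.

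For $c$ in the wake containing $\Omega_0$, let $S_c$ be the larger open sector between the two rays of period $2$. Let $X_c$ be the smaller sector, rotated by $e(-1/d)$. The angles of $X_c$ form an open interval $I$ of length $1/(d+1)$ containing $0$. We have $\overline X_c\subset S_c$, and $f_c$ maps $X_c$ conformally onto $S_c$; let $\gamma_c$ be the inverse. The landing point $\beta(c)\in X_c$ of the ray $0$ is fixed by $\gamma_c$. By the Schwarz lemma it attracts all of $S_c$ under $\gamma_c$.

Write $\beta=\beta(c_*)$. Fix an open disk $D_0$ centered at $\beta$ such that, for $c$ near $c_*$, we have $D_0\subset X_c$ and $\gamma_c$ is a uniform contraction of $D_0$ into itself. We claim that, for admissible $c$,
$$\text{the critical orbit of }f_c\text{ does not meet }D_0,\tag{1}$$
$$\sup\{|\psi_c(t)-\beta|:\ t\in\mathbf H,\ |t|<r_0\}\to0\qquad\text{as }(r_0,c)\to(0,c_*).\tag{2}$$

At the center of $\Omega_0$ the critical orbit $\{0,c\}$ avoids $X_c$. On the connected set $\Omega_0\cup\{c_*\}\cup\Omega$ the critical orbit is interior to the filled Julia set, so it never meets the continuously moving curve $\partial X_c$. It therefore avoids $X_c$ on this whole set, and (1) follows by passing to the limit from $\Omega$.

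For (2), choose $r_1$ with $[-r_1,r_1]\subset I$. The points $\psi_c(t)$ with $|t|<r_1$ lie in $X_c$ below a fixed equipotential, hence in a compact subset of $S_{c_*}$ independent of $c$. They satisfy $\psi_c(d^{-i}t)=\gamma_c^i(\psi_c(t))$. On this compact set $\gamma_{c_*}^i\to\beta$ uniformly, and $\gamma_c^i\to\gamma_{c_*}^i$ uniformly for each fixed $i$. This proves (2).

The parabolic cycle is in the closure of the critical orbit, and $\partial X_{c_*}$ contains no periodic point. Hence $\Theta\cap I=\emptyset$. Two elements of $\Theta$ differ by at most $1/(2q)<|I|$, so the arithmetic progression which they generate modulo $1$ meets $I$. This progression thus has three consecutive terms $\theta_+,\theta,\theta_-$ with
$$\theta_+\in\Theta,\qquad\theta\in\Theta,\qquad\theta_-\notin\Theta.$$
We may write $\theta=u/(B-1)$ and $\theta_\pm=(u\pm v)/(B-1)$, with integers $0<u\le B-2$ and $|v|\le B-2$. For $c=c_*$ the rays $\theta$ and $\theta_+$ land at parabolic fixed points of $F_c$, whereas $\theta_-$ lands at a repelling one.

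**The multiplier.**

The parabolic points are simple roots of $f_{c_*}^2(z)=z$, so they continue holomorphically in $c$. For admissible $c$, this continuation is the repelling cycle given by (B). [Any other root is repelling at $c_*$ and receives a ray with angle outside $\Theta$; by (A) it keeps that ray for nearby $c$.] Let $\rho=\rho(c)$ be the multiplier of $F_c$ at the points of the continued cycle, and put
$$\varepsilon=|\rho-1|.$$
The holomorphic function $\rho-1$ has an isolated zero at $c_*$. Hence $\varepsilon\to0$, and $|c-c_*|$ is bounded by a positive power of $\varepsilon$.

At either point of the cycle we remove the nonresonant terms of $f_c^2$ up to order $2q$. This gives a local coordinate $\zeta$, holomorphic in $c$, in which
$$F_c(\zeta)=\rho\zeta+K(c)\zeta^{q+1}+O(\zeta^{2q+1}).\tag{3}$$
Here $K(c_*)\ne0$, because there is only one cycle of petals. Thus $F_c$ has fixed points with $K\zeta^q=1-\rho+O(\varepsilon^2)$, and their multiplier is $1-q(\rho-1)+O(\varepsilon^2)$. They are not attracting, since $c\in\partial M$. It follows that $\operatorname{Re}(\rho-1)\le C\varepsilon^2$. Together with (C), this gives
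$$\log|\rho|\asymp\varepsilon^2.\tag{4}$$

**Words and inverse branches.**

Our *digits* are the integers $0,u,2u,u+v,u-v$. For a digit $a$ put $\tau_a(t)=(t+a)/B$. Since $|a|\le2(B-1)$, this map sends the half-disk $\{t\in\mathbf H:|t|<2\}$ into itself. For a word $w=w_1\cdots w_k$ put $\tau_w=\tau_{w_1}\circ\cdots\circ\tau_{w_k}$. In a word, $a^k$ stands for $k$ repetitions of $a$. We have $F_c^k\circ\psi_c\circ\tau_w=\psi_c$, and we define
$$J_w(t)=\frac1{(F_c^k)'(\psi_c(\tau_wt))}=\frac{(\psi_c\circ\tau_w)'(t)}{\psi_c'(t)},\qquad\text{so that}\qquad J_{ww'}(t)=J_w(\tau_{w'}t)J_{w'}(t).$$

Fix a tolerance $0<\kappa<1/10$. From now on the constants may depend on $\kappa$, except those in $O(\kappa)$, which are absolute. By Koebe's theorem there is a disk $D$ centered at $\beta$, of radius $R$, such that
$$|g'(z)/g'(z')-1|\le\kappa\qquad(z,z'\in D)$$
for every univalent $g$ on $D_0$. Writing $aD$ for the concentric disk of radius $aR$, we also require $4D\subset D_0$. By (2) there is a half-disk $V=\{t\in\mathbf H:|t|<r_0\}$, with $r_0<2$, such that $\psi_c(V)\subset\kappa D$ for admissible $c$. Fix $t_0\in V$ and abbreviate $J_w(t_0)$ to $J_w$.

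By (1), each word $w$ of length $k$ defines a univalent branch $g_w$ of $F_c^{-k}$ on $D_0$, with
$$g_w\circ\psi_c=\psi_c\circ\tau_w,\qquad g_w'(\psi_c(t))=J_w(t)\qquad\text{on }V.$$
These branches are uniformly bounded, so $|J_w|\le C$ for all $w$.

Fix $\ell$ with $2B^{-\ell}<r_0$, and call a word *anchored* if it begins with $0^\ell$. For such a word $\tau_wV\subset V$. Consequently, if $w$ is a concatenation of anchored words $w^{(1)},\dots,w^{(k)}$, and $z\in D$, then
$$g_w'(z)=\prod_{i=1}^k(1+\kappa_i)J_{w^{(i)}}\qquad\text{with }|\kappa_i|\le\kappa.\tag{5}$$

**Following the rays $\theta_-$ and $\theta_+$.**

Let $a$ be one of the digits $u$, $u\pm v$, and let $t_1\in\mathbf H$. Let $\Gamma_j$ be the path obtained by restricting $\psi_c\circ\tau_a^j$ to the segment $[t_1,\tau_at_1]$. Then $F_c\circ\Gamma_{j+1}=\Gamma_j$, and $\Gamma_{j+1}$ starts where $\Gamma_j$ ends. By Lindelöf's theorem on nontangential limits, $\Gamma_j$ tends to the landing point of the ray $a/(B-1)$.

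Suppose that $G$ is a branch of $F_c^{-1}$ on an open set containing $\Gamma_j$ and $\Gamma_{j+1}$, and that $\Gamma_{j+1}=G\circ\Gamma_j$. Then $\Gamma_{j+2}=G\circ\Gamma_{j+1}$, by uniqueness of path lifting in the basin of infinity.

For $a=u\pm v$, take a small disk $U$ around the landing point for $c_*$, and let $G_c$ be the local inverse of $F_c$ there. There is $j_1$ such that, for $c=c_*$, the paths $\Gamma_j$ with $j\ge j_1$ lie in the concentric disk of half the radius. By continuity $\Gamma_{j_1+1}=G_c\circ\Gamma_{j_1}$ for admissible $c$. The relation $\Gamma_{j+1}=G_c\circ\Gamma_j$ then persists as long as the paths stay in $U$.

Consider the anchored words
$$y_-=0^\ell(u-v)^L,\qquad y_+=0^\ell(2u)^\ell(u+v)^L(2u)^\ell.$$

For $y_-$ take $t_1=t_0$. The landing point is repelling, so we may assume that $G_cU\subset U$ and $|G_c'|\le\lambda<1$. We may also assume that $\overline U$ contains no critical value of $F_{c_*}^\ell$. In the product defining $J_{y_-}$, the factors from the first $j_1$ and the last $\ell$ inverse steps are then bounded, and the others have modulus at most $\lambda$. We now set $L=\lceil13\log\varepsilon/\log\lambda\rceil$ and obtain
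$$|J_{y_-}|\le C\varepsilon^{13}.\tag{6}$$

For $y_+$ take $t_1=\tau_{2u}^\ell t_0$. The landing point is parabolic. Given $\xi>0$, we may therefore choose $U$ so that $e^{-\xi}\le|G_c'|\le e^\xi$ on $U$. Both $G_c$ and $\Gamma_{j_1}$ depend holomorphically on $c$. By induction, as long as the paths stay in $U$, the uniform distance between the paths $\Gamma_j$ for $c$ and for $c_*$ is at most $Cje^{\xi j}|c-c_*|$. If $\xi$ is small, this tends to $0$ uniformly for $j\le L$, because $L=O(\log(1/\varepsilon))$. So the paths do stay in $U$ for $j_1\le j\le L$. The remaining factors of $J_{y_+}$ are bounded in number and bounded below, which gives $|J_{y_+}|\ge C_\xi^{-1}e^{-\xi L}$. Since $\xi$ is arbitrarily small and $|J_{y_+}|\le C$, we have
$$|J_{y_+}|=\varepsilon^{o(1)}.\tag{7}$$

**Following the ray $\theta$.**

We show that there are $j_0=j_0(c)$ and $A=A(c)$ such that, *uniformly in* $j\ge0$,
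$$J_{0^\ell u^{j_0+j}}=A\rho^{-j}(1+o(1)),\qquad|A|\asymp\varepsilon^{5/4}.\tag{8}$$

Use the coordinate (3) at the landing point of the ray $\theta$, and put $\Delta=\{|\zeta|<\varepsilon^{1/4}\}$. The local inverse $G$ of $F_c$ satisfies
$$G(\zeta)=\rho^{-1}\zeta\,(1+O(\zeta^q)),\qquad G'(\zeta)=\rho^{-1}(1+O(\zeta^q)).$$
As $q\ge9$, we have $|\zeta|^q\le\varepsilon^{9/4}$ on $\Delta$. By (4), it follows that $|G(\zeta)|\le|\rho|^{-1/2}|\zeta|$ on $\Delta$, and that $\sum_{i\ge0}|G^i(\zeta)|^q=O(\varepsilon^{1/4})$. Hence, on $\Delta$ and for all $j\ge0$,
$$(G^j)'(\zeta)=\rho^{-j}(1+o(1)),\qquad|G(\zeta)-\zeta|\asymp\varepsilon|\zeta|.\tag{9}$$
The change of coordinate has derivative $\asymp1$ on $\Delta$, constant up to a factor $1+o(1)$. The first formula therefore holds in the original coordinate as well.

Take $a=u$ and $t_1=t_0$, and let $j_0$ be the least integer such that $\Gamma_j\subset\Delta$ for all $j\ge j_0$. For these $j$ we have $\Gamma_{j+1}=G\circ\Gamma_j$. Also $j_0\to\infty$ as $c\to c_*$, because $\Delta$ shrinks to a parabolic point while each $\Gamma_j$ converges to a path in the basin of infinity.

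By minimality $F_c\circ\Gamma_{j_0}$ is not contained in $\Delta$. So $\Gamma_{j_0}$ has a point with $|\zeta|\ge\varepsilon^{1/4}/2$, corresponding to some $t$ in the segment $[t_0,\tau_ut_0]$. By (9),
$$|\psi_c\tau_u^{j_0}(\tau_ut)-\psi_c\tau_u^{j_0}(t)|\asymp\varepsilon^{5/4}.$$
The function $\psi_c\circ\tau_u^{j_0}$ is univalent on the half-disk $|t|<2$. The points $t$ and $\tau_ut$ lie in a fixed compact subset of this half-disk, at a mutual distance bounded below. Koebe's theorem gives $|(\psi_c\circ\tau_u^{j_0})'(t_0)|\asymp\varepsilon^{5/4}$, that is, $|J_{u^{j_0}}|\asymp\varepsilon^{5/4}$. Then (9) gives $J_{u^{j_0+j}}=J_{u^{j_0}}\rho^{-j}(1+o(1))$.

Finally, the prefix $0^\ell$ acts along the connected path $\bigcup_{j\ge j_0}\Gamma_j$ by a single branch of $F_c^{-\ell}$. This branch is defined on a disk of fixed size around the parabolic point, which is not a critical value of $F_{c_*}^\ell$. Its derivative is $\asymp1$ on $\Delta$, and is constant there up to a factor $1+o(1)$. This proves (8).

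**Transfer operators.**

Put $L'=L+4\ell$, and consider the three words of length $L'$
$$x_0=u^{L'},\qquad x_1=0^\ell(2u)^\ell(u+v)^L(2u)^\ell0^\ell,\qquad x_{-1}=(2u)^\ell0^\ell(u-v)^L0^\ell(2u)^\ell.$$
Thus $x_1=y_+0^\ell$, while $x_{-1}$ contains $y_-$ followed by $0^\ell$. Digit by digit we have $x_1-x_0=x_0-x_{-1}$, and the entries of this difference are $\pm u$ and $v$.

Let $n=\lfloor\varepsilon^{-3/2}\rfloor$. Let $\mathcal S$ be the set of $6\times n$ matrices $s$ with entries in $\{-1,0,1\}$ and all row sums equal to $1$. If $s$ has $|s|$ nonzero entries, put $p_s=2^{6-|s|}\le1$. To $s$ we attach the anchored word
$$0^\ell\,u^{j_0}\,(x_{s_{11}}\cdots x_{s_{1n}})\,u^{j_0}\,(x_{s_{21}}\cdots x_{s_{2n}})\,u^{j_0}\cdots(x_{s_{61}}\cdots x_{s_{6n}})\,u^{j_0}.$$
Its length $N=\ell+7j_0+6nL'$ does not depend on $s$. Let $\tau_s$ and $g_s$ be the corresponding maps. On the space of bounded holomorphic functions on $D$, with the sup norm, define
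$$(\mathcal LY)(z)=\sum_{s\in\mathcal S}p_s\,g_s'(z)\,Y(g_sz),\qquad(\Pi Y)(z)=Y(\beta).$$
We shall check in a moment that $g_sD\subset D$.

**Properties of $\mathcal L$.**

There are $n^6$ matrices $s$ without an entry $-1$, and they have $p_s=1$. Their words are concatenations of 13 anchored words,
$$(0^\ell u^{j_0+i_0})\,y_+\,(0^\ell u^{j_0+i_1})\,y_+\cdots y_+\,(0^\ell u^{j_0+i_6}),\qquad i_0+\cdots+i_6=6(n-1)L'.$$
The sum $i_0+\cdots+i_6$ is the same for all these $s$. By (5) and (8) we thus have, uniformly on $D$,
$$g_s'=n^{-6}\Lambda\,(1+O(\kappa)+o(1)),\qquad\text{where}\quad\Lambda=n^6A^7J_{y_+}^6\,\rho^{-6(n-1)L'}.$$
By (4), $|\rho|^{nL'}\to1$. So (7) and (8) give
$$|\Lambda|=\varepsilon^{-9+35/4+o(1)}=\varepsilon^{-1/4+o(1)}\to\infty,\qquad n^{-6}\Lambda\to0.$$

Suppose now that $s$ has $k\ge1$ entries $-1$, and hence $k+6$ entries $1$. There are at most $(6n)^{2k+6}$ such matrices. The word of $s$ splits into $k$ copies of $y_-$ and $k+1$ other anchored words. By (5) and (6), $|g_s'|\le C(C\varepsilon^{13})^k$ on $D$. The sum of $\sup_D|g_s'|$ over all matrices with an entry $-1$ is therefore at most
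$$C\varepsilon^{-9}\sum_{k\ge1}(C\varepsilon^{10})^k=O(\varepsilon).$$

In all cases $g_s'\to0$ uniformly on $D$, and $g_s(\psi_c(t_0))\in\kappa D$. Hence $g_sD\subset2\kappa D$, and the Schwarz lemma gives $|Y(g_sz)-Y(\beta)|\le4\kappa\|Y\|$. Altogether
$$\|\Lambda^{-1}\mathcal L-\Pi\|\le O(\kappa)+o(1).$$

Choose an integer $\nu>2/\eta$ and put $r=3^{-\nu-1}$. We fix first $\kappa$, then an admissible parameter $c_1$, so that
$$\|\Lambda^{-1}\mathcal L-\Pi\|<10^{-4}r,\qquad|\Lambda|\ge9\cdot256,\qquad L>8/\eta.\tag{10}$$
From now on $n$, $L$, $N$, $\mathcal S$ and $\Lambda$ are fixed, and constants may depend on them.

Let $V_0$ be a convex open set, relatively compact in $V$, containing $t_0$ and all the $\tau_st_0$. The finitely many branches $g_s$ continue holomorphically to branches $g_{s,c}$ on $2D$ for $c$ near $c_1$. They define operators $\mathcal L_c$, continuous in norm. There is thus a disk $\mathcal N$ around $c_1$, not containing $0$, on which the following hold:

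- $g_{s,c}D\subset\frac12D$, and $\mathcal L_c$ satisfies the first inequality in (10);
- $\psi_c$ is defined on $V_0$ and maps it into $D$, and $|\psi_c'(t_0)|$ varies by less than a factor $2$;
- $g_{s,c}(\psi_c(t_0))=\psi_c(\tau_st_0)$ for all $s$ [both sides continue the same simple root of $F_c^N(z)=\psi_c(t_0)$].

We also need to recover $\Pi$ from high powers of $T=\Lambda^{-1}\mathcal L_c$, simultaneously for all $c\in\mathcal N$. For $k\ge1$ put $k'=k+\lfloor k/\nu\rfloor$ and
$$P_k(\zeta)=\sum_{i=k}^{k'}\binom{k'}i\zeta^i(1-\zeta)^{k'-i}.$$
Only the powers $\zeta^j$ with $k\le j\le k'$ occur in $P_k$, and the moduli of their coefficients add up to at most $3^{k'}\le9^k$. We have $P_k(0)=0$ and $P_k(1)=1$, so $P_k(\Pi)=\Pi$. Moreover
$$|P_k|\le3^{k'}r^k\le1\ \text{ on }|\zeta|\le r,\qquad|1-P_k|\le3^{k'}r^{k'-k+1}\le1\ \text{ on }|\zeta-1|\le r.$$

Outside the interiors of these two disks, $\|(\zeta-\Pi)^{-1}\|\le3/r$. By the Neumann series, $(\zeta-T)^{-1}$ exists there and differs from $(\zeta-\Pi)^{-1}$ by at most $18\cdot10^{-4}/r$. Integrating this difference against $P_k$ over the two circles, we get
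$$\|P_k(\Lambda^{-1}\mathcal L_c)-\Pi\|\le\frac1{100}\qquad(c\in\mathcal N,\ k\ge1).\tag{11}$$

**Passing to the parameter plane.**

Since $c_1\in\partial M$, the functions $c\mapsto f_c^k(c)$ do not form a normal family on $\mathcal N$. By Montel's theorem they cannot all omit the two preimages $\beta(c)$ and $e(1/d)\beta(c)$ of $\beta(c)$. So $f_c^{k_0}(c)-\beta(c)$ has a zero $c_0\in\mathcal N$ for some $k_0$, and this zero is simple by (D).

Fix a large $i$. By Rouché's theorem, for each $z\in4D$ the equation $f_c^{k_0}(c)=\gamma_c^i(z)$ has exactly one root $c=\chi(z)$ in a small disk around $c_0$. With $k_1=k_0+i$, the map $\chi:4D\to\mathcal N$ is holomorphic and satisfies
$$f_c^{k_1}(c)=z\qquad\text{for }c=\chi(z).$$
In particular $\chi$ is univalent.

For $\mathbf s=(s_1,\dots,s_j)\in\mathcal S^j$, $j\ge0$, put
$$g_{\mathbf s,c}=g_{s_1,c}\circ\cdots\circ g_{s_j,c},\qquad\tau_{\mathbf s}=\tau_{s_1}\circ\cdots\circ\tau_{s_j},\qquad p_{\mathbf s}=p_{s_1}\cdots p_{s_j}.$$
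For $t\in V_0$ consider the equation
$$z=g_{\mathbf s,\chi(z)}(\psi_{\chi(z)}(t)).\tag{12}$$
Its right-hand side lies in $D$. By Rouché's theorem it has exactly one root $z_{\mathbf s}(t)$ in $2D$, and this root is simple and holomorphic in $t$.

Put $c_{\mathbf s}(t)=\chi(z_{\mathbf s}(t))$ and $m_j=d^{k_1}B^{Nj}$. For $c=c_{\mathbf s}(t)$ we have $F_c^{Nj}(f_c^{k_1}(c))=\psi_c(t)$. Hence $c\notin M$ and $\Phi(c)^{m_j}=e(t)$. We claim that there is one integer $n_0$ such that, for all $\mathbf s$,
$$c_{\mathbf s}(t)=\Psi\Big(e\big(d^{-k_1}(\tau_{\mathbf s}t+n_0)\big)\Big)\qquad(t\in V_0).\tag{13}$$
After applying $\Phi$, both sides are continuous $m_j$-th roots of $e(t)$, so it suffices to check (13) at $t_0$. For $j=0$ this is the choice of $n_0$. The induction step follows from $c_{\mathbf ss}(t_0)=c_{\mathbf s}(\tau_st_0)$, which holds by the third property of $\mathcal N$.

Copying a piece of the dynamical plane into the parameter plane is the method of Tan Lei [Ta] and Shishikura [Sh]; in [Sh] it is also combined with the perturbation of a parabolic point. In the next section a transfer operator acts on a function with a pole on the postcritical orbit, a device used in [LSY] and [JR].

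**Evaluating the sums $Z_j$.**

Let $h(c)=c$ or $h(c)=1/c$, and define
$$Z_j=\sum_{\mathbf s\in\mathcal S^j}p_{\mathbf s}\,(h\circ c_{\mathbf s})'(t_0).$$
For $z\in\partial(2D)$ let $Y_z(z')=1/(z-z')$, so that $\|Y_z\|\le1/R$. Put $E(z)=(h\circ\chi)'(z)\,\psi_{\chi(z)}'(t_0)$. Implicit differentiation of (12) and the residue theorem give
$$(h\circ c_{\mathbf s})'(t_0)=\frac1{2\pi i}\int_{\partial(2D)}E(z)\,\frac{g_{\mathbf s,\chi(z)}'(\psi_{\chi(z)}(t_0))}{z-g_{\mathbf s,\chi(z)}(\psi_{\chi(z)}(t_0))}\,dz.$$
Summing over $\mathbf s$, we find
$$Z_j=\frac1{2\pi i}\int_{\partial(2D)}E(z)\,\big(\mathcal L_{\chi(z)}^jY_z\big)\big(\psi_{\chi(z)}(t_0)\big)\,dz.$$

The function $h\circ\chi$ is univalent on $4D$. Hence $E(\beta)\ne0$, and Koebe's theorem gives $|E|\le24|E(\beta)|$ on $\partial(2D)$. Write $P_k(\zeta)=\sum_jP_{kj}\zeta^j$. Since $\Pi Y_z=1/(z-\beta)$, Cauchy's formula and (11) yield
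$$\Big|\sum_{j=k}^{k'}P_{kj}\Lambda^{-j}Z_j-E(\beta)\Big|\le2R\cdot24|E(\beta)|\cdot\frac1{100R}<\frac12|E(\beta)|.$$
Recall that $\sum_j|P_{kj}|\le9^k$ and $|\Lambda|\ge9\cdot256$. We conclude that, *for every $k\ge1$, there is $j\in[k,k']$ with*
$$|Z_j|\ge\tfrac12|E(\beta)|\,256^j.\tag{14}$$

**Riesz products.**

Write $h(\Psi(z))=\sum_{m\ge-1}h_mz^{-m}$, so that for $m\ge1$ the coefficient $h_m$ is $b_m$ or $a_m$. Inserting (13) in the definition of $Z_j$, we get
$$Z_j=-\frac{2\pi i}{m_j}\sum_{m\ge-1}m\,h_m\,e(-mt_0/m_j)\,Q_j(m),\tag{15}$$
where
$$Q_j(m)=\sum_{\mathbf s\in\mathcal S^j}p_{\mathbf s}\,e\big(-md^{-k_1}(\tau_{\mathbf s}(0)+n_0)\big).$$
The function $Q_j$ has period $m_j$. We claim that
$$|Q_j(m)|\le2^{12nj},\qquad\frac1{m_j}\sum_{m=1}^{m_j}|Q_j(m)|\le64^j.\tag{16}$$
The second bound does not involve $n$. Its proof is the classical argument for Sidon's theorem on lacunary series [Zy, Chapter VI], and it is the reason for including the word $x_{-1}$.

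View $\mathbf s$ as a matrix with $6j$ rows, and index its entries by $\mu$. Because $x_1-x_0=x_0-x_{-1}$, we have
$$d^{-k_1}\tau_{\mathbf s}(0)=\text{const}+\sum_\mu s_\mu\omega_\mu.$$
Here $d^{k_1}\omega_\mu$ is the base $B$ fraction which has the digits of $x_1-x_0$ in the places belonging to $\mu$, and zeros elsewhere. Up to a factor of modulus one, $Q_j(m)$ is therefore the product over the $6j$ rows of
$$\frac1\pi\int_0^{2\pi}e^{-i\phi}\prod_{\mu\in\text{row}}\big(1+\cos(\phi-2\pi m\omega_\mu)\big)\,d\phi.$$
[Expand the cosines. The integral selects the terms with row sum $1$, and gives weight $2^{1-k}$ to a row with $k$ nonzero entries.] Each row contributes at most $2^{n+1}\le2^{2n}$ in modulus, which proves the first bound in (16).

The same formula shows that $|Q_j(m)|$ is at most $64^j$ times an average, over phases $\phi_\mu$, of the nonnegative products
$$\prod_\mu\big(1+\cos(\phi_\mu-2\pi m\omega_\mu)\big).$$
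Consider a nontrivial combination of the $d^{k_1}\omega_\mu$ with coefficients $0,\pm1$. It is a base $B$ fraction whose digits have modulus at most $B-2$ and are not all zero. Its modulus is thus strictly between $0$ and $1$. The same combination of the $\omega_\mu$ is then a multiple of $1/m_j$ and is not an integer. So each of the above products has mean $1$ over $m$ modulo $m_j$, and (16) follows.

**Large coefficients.**

Let $j$ be large and satisfy (14), and put
$$\mathcal E_j=\{1\le m\le j^2m_j:\ m|h_m|\ge2^j\}.$$
In (15) we have $|e(-mt_0/m_j)|=\exp(-2\pi m|\operatorname{Im}t_0|/m_j)$. We sum period by period, using the second bound in (16). The term $m=-1$ and the terms with $m|h_m|<2^j$ contribute $O(128^j)$. Since $m|h_m|\le C\sqrt m$, the terms with $m>j^2m_j$ contribute at most $C^j\exp(-\pi j^2|\operatorname{Im}t_0|)$, which tends to $0$.

By (14), the terms with $m\in\mathcal E_j$ must then contribute at least $1$ in modulus. The first bound in (16), the Cauchy–Schwarz inequality and $\sum m|h_m|^2<\infty$ give
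$$1\le\frac{2\pi}{m_j}\,2^{12nj}\sum_{m\in\mathcal E_j}m|h_m|\le\frac C{m_j}\,2^{12nj}\big(j^2m_j\,\#\mathcal E_j\big)^{1/2}.$$
As $N\ge6nL$, we have $m_j\ge2^{6nLj}$, and therefore
$$\#\mathcal E_j\ge C^{-1}j^{-2}\,m_j^{1-4/L}.$$

Given a large $x$, take the largest $k$ with $k'^2m_{k'}\le x$, and take $j\in[k,k']$ as in (14). Then $\mathcal E_j\subset[1,x]$, $j=O(\log x)$, and $m_j\ge m_k=x^{\nu/(\nu+1)+o(1)}$. Our choices of $\nu$ and $L$ give
$$\frac\nu{\nu+1}\Big(1-\frac4L\Big)>\Big(1-\frac\eta2\Big)^2>1-\eta,$$
so that $\#\mathcal E_j\ge x^{1-\eta}$. For $m\in\mathcal E_j$ we have $m|h_m|\ge2^k\ge x^\delta$, with $\delta=\log2/(2N\log B)$. The theorem is proved.

The argument also shows that the conclusion of the theorem holds for the Laurent coefficients of $\varphi_c^{-1}$ whenever $c\in\mathcal N\cap M$, and in particular on the open set $\mathcal N\cap\Omega$ of hyperbolic parameters. For such $c$, the induction used for (13) gives $\psi_c\circ\tau_{\mathbf s}=g_{\mathbf s,c}\circ\psi_c$ on $V_0$. One replaces $Z_j$ by
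$$\sum_{\mathbf s\in\mathcal S^j}p_{\mathbf s}\,(\psi_c\circ\tau_{\mathbf s})'(t_0)=\psi_c'(t_0)\,(\mathcal L_c^j1)(\psi_c(t_0)).$$
Then (14), with $\psi_c'(t_0)$ in place of $E(\beta)$, follows directly from (11), and the last two sections apply with $k_1=n_0=0$.

**References.**

[BDF] F. Beretta, J. Dimino, W. Fang, T. C. Martinez, S. J. Miller, D. Stoll. "On Benford's law and the coefficients of the Riemann mapping function for the exterior of the Mandelbrot set." Fractal Fract. **6** (2022); arXiv:2206.04112.

[BFH] B. Bielefeld, Y. Fisher, F. von Haeseler. "Computing the Laurent series of the map $\Psi:\mathbf C-\overline D\to\mathbf C-M$." Adv. Appl. Math. **14**, 25–38 (1993).

[CJ] L. Carleson, P. W. Jones. "On coefficient problems for univalent functions and conformal dimension." Duke Math. J. **66**, 169–206 (1992).

[Cl] J. Clunie. "On schlicht functions." Ann. of Math. **69**, 511–519 (1959).

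[DH1] A. Douady, J. H. Hubbard. "Itération des polynômes quadratiques complexes." C. R. Acad. Sci. Paris **294**, 123–126 (1982).

[DH2] A. Douady, J. H. Hubbard. "On the dynamics of polynomial-like mappings." Ann. Sci. École Norm. Sup. **18**, 287–343 (1985).

[EMS] D. Eberlein, S. Mukherjee, D. Schleicher. "Rational parameter rays of the Multibrot sets." In *Dynamical Systems, Number Theory and Applications*, 49–84, World Scientific (2016).

[ES] J. H. Ewing, G. Schober. "The area of the Mandelbrot set." Numer. Math. **61**, 59–72 (1992).

[GM] L. R. Goldberg, J. Milnor. "Fixed points of polynomial maps. Part II. Fixed point portraits." Ann. Sci. École Norm. Sup. **26**, 51–98 (1993).

[Hu] J. H. Hubbard. "Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz." In *Topological Methods in Modern Mathematics*, 467–511, Publish or Perish (1993).

[JR] Y. Jiang, D. Ruelle. "Analyticity of the susceptibility function for unimodal Markovian maps of the interval." Nonlinearity **18**, 2447–2453 (2005).

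[Ju] I. Jungreis. "The uniformization of the complement of the Mandelbrot set." Duke Math. J. **52**, 935–938 (1985).

[Le] G. Levin. "On an analytic approach to the Fatou conjecture." Fund. Math. **171**, 177–196 (2002).

[LSY] G. Levin, M. Sodin, P. Yuditskii. "A Ruelle operator for a real Julia set." Commun. Math. Phys. **141**, 119–132 (1991).

[Mi1] J. Milnor. *Dynamics in One Complex Variable.* Third edition, Princeton University Press (2006).

[Mi2] J. Milnor. "Periodic orbits, external rays and the Mandelbrot set: an expository account." Astérisque **261**, 277–333 (2000).

[RL] J. Rivera-Letelier. "On the continuity of Hausdorff dimension of Julia sets and similarity between the Mandelbrot set and Julia sets." Fund. Math. **170**, 287–317 (2001).

[Sh] M. Shishikura. "The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets." Ann. of Math. **147**, 225–267 (1998).

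[Ta] Tan Lei. "Similarity between the Mandelbrot set and Julia sets." Commun. Math. Phys. **134**, 587–617 (1990).

[Zy] A. Zygmund. *Trigonometric Series*, Vol. I. Second edition, Cambridge University Press (1959).
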